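\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\co{\colon\thinspace}
\def\e{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bM}{\mathbf M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Nonnegatively curved vector bundles over noncollapsed souls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a sequence of rank three vector bundles over closed
nonnegatively curved manifolds with finite fundamental groups whose total
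spaces cannot carry complete metrics of nonnegative sectional curvature
unless the universal covers of the souls collapse. Nothing is assumed about
the size of the ambient manifold, and the soul need not have bounded
curvature or any continuous symmetry. The proof rests on a structure theorem
for the normal connection of a noncollapsed soul of codimension three.
\end{abstract}

\section{Introduction}

A complete open manifold $N$ with $\sec\ge0$ is diffeomorphic to the normal
bundle of a compact totally geodesic submanifold $S$, its soul~\cite{CG}.
The converse question, which goes back to Cheeger and Gromoll, asks which
vector bundles over closed nonnegatively curved manifolds carry such
metrics. Many do; see~\cite{Rig,GZ} and, for recent examples,~\cite{She}.
The topological obstructions of~\cite{OW,BK2,BK3} come from the splitting
theorem and require an infinite fundamental group.

For finite fundamental groups, the restrictions in the literature depend on
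additional hypotheses of two kinds. One can prescribe the metric of the soul.
For instance, a soul isometric to the product of two round $3$-spheres has
trivial normal bundle~\cite[Corollary~3.8]{Wil}. Alternatively, one can keep
the \emph{ambient} manifold from collapsing, by a bound on vertical
curvatures~\cite{GW,Tap1} or, as in the finiteness theorems of Belegradek and
Kapovitch~\cite{BK1}, by a lower volume bound. Hypotheses of the second kind
rule out shrinking the fibers, which is the basic way of producing infinite
families of examples.

Here we find an obstruction that allows the fibers to be arbitrarily small
and does not prescribe the soul. Call a closed Riemannian $n$-manifold $S$
with finite fundamental group \emph{$v$-thick} if its universal cover
satisfies $\vol(\widetilde S)\ge v\diam(\widetilde S)^n$. Let $\Gamma_k$ be
the product of the binary dihedral group of order $4\cdot5^k$ and the cyclic
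group of order $3^k$. It acts freely on $S^3$ by left and right
multiplication. Put $B_k=(S^3/\Gamma_k)^7$. With their standard metrics, the
manifolds $B_k$ are nonnegatively curved and $v$-thick for a $v$ independent
of $k$.

\begin{thm}\label{thm:examples}
For all large $k$ there is a rank three vector bundle $\xi_k$ over $B_k$,
trivial on the universal cover, such that the following holds. Given $v>0$,
the total space of $\xi_k$ admits a complete metric with $\sec\ge0$ and a
$v$-thick soul for at most finitely many $k$.
\end{thm}

This falls short of a negative answer to the question of Cheeger and
Gromoll. We do not exclude souls whose universal covers collapse, and the
bases are not simply connected.

The geometric input is the following counterpart, for finite fundamental
groups, of the flatness of normal bundles over tori~\cite{OW}.

\begin{thm}\label{thm:tori}
Given $n$, $s$, $v$, there is $\e>0$ with the following property. Let $S$ be
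a $v$-thick $n$-dimensional soul of codimension three. Let
$g_1,\dots,g_s\in\pi_1(S)$ commute and move every point of $\widetilde S$ by
less than $\e\diam(\widetilde S)$. Then there is a map $T^s\to S$, taking the
standard generators of $\pi_1(T^s)$ to the $g_j$, such that the pullback of
the normal bundle has a line subbundle.
\end{thm}

Theorem~\ref{thm:tori} follows from a statement that involves no group and
also applies to simply connected souls. Let $M=\widetilde S$, and let $E$ be
the pullback of the normal bundle to $M$. The cross product identifies $E$
with $\Lambda^2E=\mathfrak{so}(E)$, so the normal curvature is an $E$-valued
$2$-form $F$. Define a symmetric form $f$ on $E$ by
$f(V,V)=\frac23\sec(V^\perp)$ for unit $V$, where $V^\perp$ is the normal
plane orthogonal to $V$.

\begin{thm}\label{thm:structure}
Given $n$ and $v$, there is $r>0$ with the following property. Let $S$ be a
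$v$-thick $n$-dimensional soul of codimension three, scaled so that
$\diam M=1$. Then there is a ball $B(p,r)\subset M$, contained in the domain
of a $2$-bi-Lipschitz chart onto a Euclidean ball, on which one of the
following holds.
\begin{enumerate}
\item[\rm(a)] There is a field of linear maps $\Phi(y)\co E_p\to E_y$ with
$\Phi(p)=\mathrm{id}$ and $|D\Phi|\le1/r$.
\item[\rm(b)] The largest eigenvalue of $f$ is everywhere simple, or the
smallest one is.
\item[\rm(c)] $F$ takes values in a parallel line field, and $F(p)\ne0$.
\end{enumerate}
\end{thm}

Gromov--Hausdorff limits of $N$ are of no use here, since the bundle may
disappear in the limit. We work instead with Tapp's differential inequality
for $F$ and $f$~\cite{Tap2}. When $F$ is large, it is abelian to leading
order, much as in Taubes' compactness theorems~\cite{Tau}. This alone has no
topological consequences, because a soul with unbounded curvature might hide
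the twisting of the bundle in a set of small measure. The main point is to
show, by a second rescaling, that if (a) and (b) fail, then $F$ is
\emph{exactly} abelian on a ball of definite size.

Section~\ref{sec:ineq} derives a monotonicity formula and local estimates
from Tapp's inequality. Section~\ref{sec:lines} proves a continuation theorem
for parallel line fields. Section~\ref{sec:sets} provides a maximum principle
that avoids the singularities of the limit of the souls.
Theorem~\ref{thm:structure} is proved in section~\ref{sec:main}, and the
other two theorems in section~\ref{sec:appl}. The bundles $\xi_k$ are built
in the appendix.

\section{The soul inequality}\label{sec:ineq}

Let $\gamma$ be a unit speed geodesic in $M$, and put $u=F(\gamma',\cdot)$.
For a parallel section $V$ of $E$ along $\gamma$, regard
$u_V=\langle u,V\rangle$ as a vector field normal to $\gamma$, and set
\[
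f_V=f(V,V),\qquad \nu_V=|u_V|^2+f_V''.
\]
Write $R_\gamma=R(\cdot,\gamma')\gamma'$. Tapp~\cite[Theorem~A]{Tap2},
extending a result of~\cite{SW} on connection metrics, proved that
$\langle u_V',Y\rangle^2\le\nu_V\langle R_\gamma Y,Y\rangle$ for all $Y$.
Also $\nu_V\ge0$. Indeed, let $V_1,V_2,V$ be parallel and orthonormal.
By~\cite{Per}, $\exp(sV_1)$ is a geodesic of the ambient manifold and
$J=d\exp(sV_2)$ is a Jacobi field along it. The curvature term
$|J'|^2-\frac12(|J|^2)''$ is nonnegative and equals
$\frac14s^4\nu_V+O(s^5)$. Thus
\begin{equation}\label{eq:soul}
\langle R_\gamma Y,Y\rangle+2\langle u_V',Y\rangle+\nu_V\ge0,
\qquad |u_V'|^2\le\Ric(\gamma')\,\nu_V .
\end{equation}
On an interval $[a,b]$ with $I=\int_a^b\Ric(\gamma')$ we therefore have
\begin{equation}\label{eq:variation}
\int\nu_V=\int|u_V|^2+f_V'\Big|_a^b,\quad
\Big(\int|u_V'|\Big)^2\le I\int\nu_V,\quad
|f_V''|\le\nu_V+|u_V|^2 .
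\end{equation}
Call the segment \emph{tame} if $(b-a)I\le1/8$. For any $t_0\in[a,b]$ we have
$\max|u_V|^2\le2|u_V(t_0)|^2+2I\int\nu_V$. On a tame segment this gives
\begin{equation}\label{eq:tame}
\max|u_V|^2\le3|u_V(t_0)|^2+3I\,|f_V'(b)-f_V'(a)| .
\end{equation}

\begin{lem}\label{lem:monotone}
Let $\II(t)$ be the shape operator at $\gamma(t)$ of the distance sphere
about $\gamma(0)$. As long as $\II$ is positive definite, the function
\[
\Theta_V=\langle\II^{-1}u_V,u_V\rangle+f_V'
\]
is nondecreasing. It tends to $f_V'(0)$ as $t\to0$.
\end{lem}
\begin{proof}
The Riccati equation gives $(\II^{-1})'=1+\II^{-1}R_\gamma\II^{-1}$. Hence
$\Theta_V'$ is the first expression in~\eqref{eq:soul} with $Y=\II^{-1}u_V$.
Finally, $\II^{-1}=O(t)$.
\end{proof}

A subscript $0$ denotes the traceless part of a symmetric form. For a unit
vector $X\in T_xM$ put
\[
w(X)=|F(X,\cdot)|^2+|D_Xf|+|f_0|,\qquad W(x)=\max_Xw(X).
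\]
Let $\omega_n$ be the volume of the Euclidean unit ball. The next lemma turns
a bound at most points into estimates at every point and scale.

\begin{lem}\label{lem:local}
There is $\delta=\delta(n)>0$ with the following property. Suppose that
$r\le1$, that $\vol B(x,r)\ge(1-\delta)\omega_nr^n$, and that $W\le m^2$ on
$B(x,r)$ outside a set of volume $\delta r^n$. Then for $y\in B(x,r/16)$ and
$t\le r/16$,
\[
|Df(y)|\le Cm^2,\qquad \int_{B(y,t)}|F|^2\le Cm^2t^{n-1},\qquad
\int_{B(x,r/16)}|DF|\le Cm,
\]
where $C=C(n,r)$.
\end{lem}
\begin{proof}
Let $y\in B(x,r/2)$. For small $\delta$, the ball $B(y,r/2)$ also has almost
Euclidean volume. So at least $3/4$ of the unit vectors at $y$ generate a
geodesic $\gamma$ such that
\begin{itemize}
\item $\gamma$ minimizes on $[0,r/4]$, and the Jacobian of $\exp_y$ along this
segment exceeds $3/4$;
\item $W(\gamma(t_1))\le m^2$ for some $t_1\in[r/16,r/8]$.
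\end{itemize}
Along such a geodesic, $1/(2t)\le\II\le1/t$ for $t\le r/8$. Indeed, suppose
that $\II(t)$ has an eigenvalue below $1/(2t)$. By Riccati comparison, the
least eigenvalue of $\II(s)$ is at most $1/(s+t)$ for $s\ge t$. Then the
logarithm of the Jacobian at time $2t$ is at most
$\int_t^{2t}(\frac1{s+t}-\frac1s)\,ds=\log\frac34$, a contradiction.

By~\ref{lem:monotone}, $\Theta_V\le Cm^2$ on $[0,r/16]$ for unit $V$. At
$t=0$ this bounds $D_Xf$ from above for $3/4$ of the directions $X$, hence
from both sides for half of them. Thus $|Df|\le Cm^2$ on $B(x,r/2)$. For
$y\in B(x,r/4)$, the bound on $\Theta_V$ now gives $t|u(t)|^2\le Cm^2$.

Fix $t\le r/16$, put $I=\int_0^t\Ric(\gamma')$, and apply~\eqref{eq:tame} on
$[0,t_0]$ with $t_0=\min(t,1/(8I))$. We get $|u(0)|^2\le Cm^2(1/t+I)$.
Averaging over directions,
\[
|F(y)|^2\le Cm^2\Big(\frac1t+\int_{|X|=1}\int_0^t\Ric(\gamma_X')\Big).
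\]
Petrunin~\cite{Pet} proved that $\int_{B(y,2t)}\scal\le C(n)t^{n-2}$ in any
complete manifold with $\sec\ge0$. Together with Liouville's theorem, this
gives the second estimate, even for $y\in B(x,r/8)$.

The trace of $\nu$ over $\gamma'$ and $V$ is
$|F|^2+\Delta\tr f\ge0$. Integrating against a cutoff function, we see that
its integral over $B(x,r/16)$ is at most $Cm^2$. By the Bianchi identity, the
quantities $(D_XF)(X,\cdot)$ determine $DF$. So~\eqref{eq:soul} gives
$|DF|^2\le C\scal\cdot(|F|^2+\Delta\tr f)$, and the last estimate follows
from the Cauchy--Schwarz inequality.
\end{proof}

\section{Continuation of parallel line fields}\label{sec:lines}

A line $e\subset E_x$ splits a symmetric form $q$ into blocks $q^{ee}$,
$q^{e\perp}$, $q^{\perp\perp}$. We write $F^\perp$ and $u^\perp$ for the
components in $e^\perp$. Derivatives are always taken before splitting.

\begin{defn}
A line $e\subset E_x$ is \emph{null} if $F^\perp$, $f^{e\perp}$,
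$(f^{\perp\perp})_0$, $(Df)^{e\perp}$ and $(Df)^{\perp\perp}$ vanish at $x$.
\end{defn}

\begin{lem}\label{lem:extend}
Let $\psi$ be smooth near $b\in M$, with $\psi(b)=0$ and $d\psi_b\ne0$.
Suppose that $\Hess\psi(X_0,X_0)<0$ for some unit $X_0\in\ker d\psi_b$. Then
any parallel null line field $e$ on $U=\{\psi<0\}$ extends to a parallel null
line field near $b$.
\end{lem}
\begin{proof}
Choose a small $a>0$ and then a small neighborhood $\mathcal U$ of $X_0$ in
the unit tangent bundle, which is a product of balls in a local
trivialization. We can arrange that the segments $\gamma_X|_{[-a,a]}$,
$X\in\mathcal U$, are tame and have both ends in $U$, and that the projection
of $\mathcal U$ meets $U$ in a connected set. Some of these segments lie
entirely in $U$.

Let $e_X(t)$ be the parallel transport of $e(\gamma_X(-a))$ along $\gamma_X$,
and let $\tau(X)$ be the angle between $e_X(a)$ and $e(\gamma_X(a))$. For a
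parallel unit $V\perp e_X$ we have $u_V(-a)=0$, $f_V'(-a)=0$ and
$|f_V'(a)|\le C\tau^2$. Here $C$ may depend on all the data.
By~\eqref{eq:tame}, $|u_V|\le C\tau$ on the segment.

Under a variation of $X$ with Jacobi field $J$, the covariant derivative of a
unit vector spanning $e_X(t)$ is, up to sign,
$\int_{-a}^tF(\gamma_X',J)\times e_X$. Therefore $|d\tau|\le C\tau$. Since
$\tau$ vanishes somewhere, it vanishes identically.

It follows that $u_V=0$, and $\nu_V=0$ by~\eqref{eq:variation}. As $\nu$ is a
nonnegative form, $f''(V,\cdot)=0$. Hence $f'(V,\cdot)=0$ and $f(V,\cdot)$ is
parallel. The variation formula also shows that $X\mapsto e_X(0)$ is parallel
over $\mathcal U$, so it descends to a parallel line field near $b$. This
field agrees with $e$ on $U$. It is null because the required identities hold
for an open set of directions at each point.
\end{proof}

\begin{prop}\label{prop:continue}
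Let $e$ be a parallel null line field on an open set $O$, and let $p\in O$.
Suppose that $3/4$ of the unit speed geodesics from $p$ stay in $O$ up to
time $r$. Then the germ of $e$ at $p$ can be continued, as a parallel null
line field, along every path of length less than $c(n)r$.
\end{prop}
\begin{proof}
The germs of parallel null line fields form a manifold $\widehat O$ with a
local isometry to $M$. Let $\rho$ be the distance to the boundary of its
metric completion. Paths of length less than $\rho$ lift to $\widehat O$. We
may assume that $\rho$ is finite on the component in question. We adapt the
argument of~\cite{CG} for convex sets to show that $\rho$ is concave.

Let $\gamma$ be a geodesic in $\widehat O$ and put $L=\rho(\gamma(0))$. There
is an inextendible unit speed geodesic $\beta\co[0,L)\to\widehat O$ starting
at $\gamma(0)$. Its projection ends at some $b\in M$. Write
$\gamma'(0)=a\beta'(0)+Y$ with $Y\perp\beta'(0)$. For small $s>0$,
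\begin{equation}\label{eq:barrier}
\rho(\gamma(t))\le L-s+d(\gamma(t),\beta(s)),
\end{equation}
and the right side has value $L$ and derivative $-a$ at $t=0$.

If $\rho$ is not concave, we can choose $\gamma$ and a quadratic polynomial
$q$ with $q''>0$ that touches $\rho\circ\gamma$ from below at $0$.
By~\eqref{eq:barrier}, $q'(0)=-a$ and $Y\ne0$. Identify tangent spaces along
$\beta$ by parallel transport. For small $X\in T_bM$ put
$t(X)=\langle X,Y\rangle/|Y|^2$, and consider the path in $M$
\[
c_X(s)=\exp_{\beta(s)}\Big(\big(1-\tfrac sL\big)t(X)\gamma'(0)+\tfrac sLX\Big),
\qquad0\le s\le L.
\]
Set $\psi(\exp_bX)=\mathrm{length}(c_X)-q(t(X))$. The variation formulas give
$\nabla\psi(b)=\beta'(L)$ and
\[
\Hess\psi(Y,Y)=-\int_0^L\langle R_\beta Y,Y\rangle-q''<0 .
\]
Where $\psi<0$, the path $c_X$ has a lift starting at $\gamma(t(X))$. The
endpoints of these lifts define a parallel null line field on $\{\psi<0\}$.
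By~\ref{lem:extend} it extends over $b$. So $\beta$ extends, which is a
contradiction.

Now take $\beta$ starting at the germ of $e$ at $p$. One of the geodesics in
the hypothesis has $a\ge c(n)>0$. Concavity and~\eqref{eq:barrier} give
$0<\rho(\gamma(r))\le L-c(n)r$.
\end{proof}

\section{Sets without extreme points}\label{sec:sets}

Let $M_i$ be closed $n$-manifolds with $\sec\ge0$, $\diam=1$ and
$\vol\ge v$, converging to an Alexandrov space $M_\infty$. By Perelman's
stability theorem~\cite{Kap}, $M_\infty$ is a closed topological manifold.
We write $|\cdot|$ for volume normalized to have total mass one.

We use the vanishing of the metric measure boundary, a notion introduced
in~\cite{KLP}. Bru\`e, Mondino and Semola~\cite{BMS} proved that a compact
$n$-dimensional Alexandrov space without boundary satisfies
\begin{equation}\label{eq:bms}
\int\Big|1-\frac{\vol B(x,r)}{\omega_nr^n}\Big|\,dx=o(r)\qquad(r\to0).
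\end{equation}

Given $\ell\in(0,1)$, equip the set of tangent vectors of length at most
$\ell$ with the normalized Liouville measure. Call such a vector $X$, or the
segment $\exp(tX)$, $0\le t\le1$, an \emph{edge} if this segment is still
minimizing when prolonged by $64n\ell$ at both ends. An \emph{edge of} a set
$G$ is one with both ends in $G$. A \emph{chord of $G$ at $x$} is the union
of two edges $X,-X\in T_xM_i$ of $G$.

Along an edge, the Laplacian of the distance from the initial point of the
prolongation has absolute value at most $1/(64\ell)$. The Riccati inequality
then gives $\int\Ric\le1/(32\ell)$. Hence edges and chords are tame.
Moreover, on the set of edges at $x$ the map $\exp_x$ is injective and, by
the Jacobi equation, has Jacobian at least $c(n)$.

\begin{lem}\label{lem:network}
There are $\ell,\kappa>0$ such that, for all large $i$, there is a Borel set
$G_i\subset M_i$ with $|G_i|\ge1/2$ at each point of which the chords of
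$G_i$ make up a proportion at least $2\kappa$ of the vectors of length at
most $\ell$.
\end{lem}
\begin{proof}
Let $|G|=1/2$ and $k=\lceil1/\ell\rceil$. The exponential map does not
increase volume on the set of minimizing vectors. So the vectors $X$ based in
$G$ with $\exp(kX)\notin G$ have measure at least $2c$, where $c=c(n,v)>0$.
By invariance of the measure under the geodesic flow, those with
$\exp X\notin G$ have measure at least $c\ell$.

Let $L=(128n+1)\ell$. If a proportion $\theta$ of the geodesics from $x$ fail
to minimize up to time $L$, then
$\vol B(x,2L)\le(1-\theta/2)\omega_n(2L)^n$. By~\eqref{eq:bms} and
convergence of volume, we can fix $\ell$ so that for large $i$ the vectors
which are not edges have measure at most $\kappa=c\ell/4$.

We now delete points of small degree, as one does in a finite graph. Let
$d(x,G)$ be the proportion of vectors at $x$ that are edges ending in $G$,
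and put $P(G)=\int_G(1-d(x,G))\,dx$. Then $P(M_i)\le\kappa$, whereas
$P(G)\ge4\kappa$ if $|G|=1/2$. Suppose that $d(\cdot,G)<\frac12+\kappa$ on a
subset $B\subset G$. Reversal of edges preserves the measure, so
\[
P(G\setminus B)\le P(G)-|B|+2\int_Bd(x,G)\,dx\le P(G)+2\kappa|B| .
\]
Start from $M_i$, and repeatedly remove all points with
$d(x,G)<\frac12+\kappa$. The measure never falls below $1/2$. Otherwise,
stopping partway through a step, we would obtain a set of measure $1/2$ with
$P\le2\kappa$. The intersection $G_i$ of the resulting sets satisfies
$d(\cdot,G_i)\ge\frac12+\kappa$ on $G_i$. The lemma follows by intersecting
the set of edges of $G_i$ at a point with its negative.
\end{proof}

We shall need limits of tensors in bundles that have no convergent
trivializations. For this purpose, fix a nonprincipal ultrafilter, and take
all limits along it. Let $\bM$ be the set-theoretic ultraproduct of the
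$M_i$. Its points are sequences $x=(x_i)$, identified only when they agree
for almost all $i$. Sequences of Borel sets, with the limits of their
measures, generate the Loeb measure on $\bM$. This measure is countably
additive, each measurable set agrees up to a null set with a sequence of
Borel sets, and Fubini's theorem holds~\cite{Cut}. We treat unit tangent
bundles and time intervals in the same way, and drop the index $i$.

For sequences of nonnegative numbers, $a\lesssim b$ means that, for some $C$,
we have $a_i\le Cb_i$ for almost all $i$. We write $a\ll b$ if this holds for
every $C>0$. Thus both relations mean $a=0$ when $b=0$. For tensors the
notation refers to norms. A \emph{segment} in $\bM$ has length with a
positive limit.

Let $G=(G_i)$. We use the following facts.
\begin{enumerate}
\item[(i)] A null set of unit vectors is avoided by almost every geodesic at
almost every time. It is also avoided by almost every edge or chord at its
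endpoints and midpoint. This follows from Liouville's theorem.
\item[(ii)] Almost every geodesic starting in a measurable set $B$ spends a
positive amount of time in $B$ during each interval $(0,r)$. Indeed, on a
geodesic segment of length $r$, the set of exceptional times has measure zero
to the right of each of its points, and so is null by Fubini's theorem.
\item[(iii)] A sequence $\Psi$ of homogeneous polynomial maps of fixed degree
on $T_xM$ satisfies $|\Psi|\lesssim|\Psi(X)|$ for almost every unit $X$.
\item[(iv)] Almost every geodesic minimizes on some interval $(-r,r)$,
by~\eqref{eq:bms}. Its sufficiently short subsegments near $0$ are tame.
\item[(v)] There is $\eta\in(0,1/4)$ such that, for any set $B$ with
$|B|\le\eta$, the chords of $G$ at any $x\in G$ with neither end in $B$ have
positive measure. This follows from~\ref{lem:network} and the lower bound on
the Jacobian.
\item[(vi)] Almost every $x\in\bM$ converges to a regular point of
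$M_\infty$. Small balls about such an $x$ have almost Euclidean volume. One
of them, of fixed radius, lies in a smooth $2$-bi-Lipschitz chart whose
Christoffel symbols are bounded in $L^1$.
\end{enumerate}
For the chart in (vi), take the distance coordinates of a
strainer~\cite{BGP} and smooth them by Riemannian convolution~\cite{GWu}. The
coordinate functions are uniformly Lipschitz and semiconcave, so their
Hessians are bounded in $L^1$.

We also use Helly's theorem: a sequence of functions on an interval that is
bounded and has bounded variation has a limit of bounded variation, which
computes its limiting value at almost every time.

Call $H\subset G$ \emph{saturated} if almost every edge of $G$ starting in
$H$ ends in $H$. Since edges can be reversed, the saturated sets form an
algebra. By (v), each is null or has measure greater than $\eta$. So, up to a
null set, $G$ is a finite union of minimal saturated sets, which we call its
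\emph{components}.

\begin{lem}\label{lem:max}
Let $H$ be a component and $\lambda$ a sequence of Borel functions. Suppose
that along almost every edge and chord $\gamma$ of $H$, the limit of
$\lambda(\gamma(t))-\lambda(\gamma(0))$ agrees with a continuous convex
function at almost every time, and at the endpoints and the midpoint. Then
this convex function is constant on almost every edge.
\end{lem}
\begin{proof}
For a generic $x_0\in H$, the set where $\lambda-\lambda(x_0)$ has a finite
limit is saturated and has positive measure. So we may assume that $\lambda$
has a finite limit almost everywhere on $H$, which we again call $\lambda$.

By (v) and convexity, if $\lambda\le L$ outside a set of measure $\eta$, then
$\lambda\le L$ almost everywhere on $H$. Hence the essential supremum $L$ is
finite, and $H'=\{\lambda=L\}$ has measure at least $\eta$. By (ii), along
almost every edge starting in $H'$, the convex function equals $L$ on a set
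of positive measure. Thus $L$ is its minimum, and the edge ends in $H'$. So
$H'$ is saturated, $H'=H$, and the convex function is constant.
\end{proof}

\section{Main technical results}\label{sec:main}

This section proves~\ref{thm:structure}. Suppose that it fails for a sequence
of souls and $r=1/i$. Pass to a convergent subsequence of the universal
covers $M_i$, and use the notation of section~\ref{sec:sets}. It suffices to
establish (a), (b) or (c) on a ball of fixed radius about a point as in (vi).

Let $m_i\ge1$ be the least number with
$|\{x\in G_i:W(x)>m_i^2\}|\le\eta$, and put
\[
\cA=\{x\in\bM:W(x)\lesssim m^2\}.
\]
By~\eqref{eq:variation} and~\eqref{eq:tame}, along a tame segment with ends
in $\cA$, the tensors $u/m$, $f'/m^2$ and $f_0/m^2$ are bounded and have
bounded variation. By (i) and (iii), on almost every geodesic, almost all
points of every such segment lie in $\cA$. Similarly, (v) shows that $\cA$
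contains almost every point of $G$.

\begin{lem}\label{lem:balls}
The conclusions of~\ref{lem:local} hold, with some $C$, on a ball of fixed
radius about almost every $x\in\cA$.
\end{lem}
\begin{proof}
By (ii) and (iv), almost every geodesic through $x$ contains a tame segment
around $x$ with ends in $\cA$. Hence the proportion of vectors $X\in T_xM$,
$|X|<r$, with $\exp X\notin\cA$ tends to zero with $r$. Therefore
$\vol(B(x,r)\setminus\cA)=o(r^n)$. Fix a small $r$. By countable additivity
and (vi), the hypotheses of~\ref{lem:local} hold with $m$ replaced by a
constant multiple of $m$.
\end{proof}

Suppose first that $m$ is bounded. Take a ball from~\ref{lem:balls}, with
center $p$, and a smaller coordinate ball $D$ about $p$. Let $\Pi(y,z)$ be
parallel transport from $z$ to $y$ along the coordinate segment, and let
$\Phi(y)$ be the mean of $\Pi(y,z)\Pi(z,p)$ over $z\in D$. Then
$\Phi(p)=\mathrm{id}$ and
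\[
|D_y\Pi(y,z)|\le C\int_0^1|F|(y+t(z-y))\,dt .
\]
By~\ref{lem:local}, the mean of the integrand over $z$ is at most
$Ct^{-1/2}$. So $|D\Phi|\le C$, which is (a).

Next suppose that $|f_0|\gtrsim m^2$ on a subset of $\cA$ of positive
measure. At a point of this subset, an extreme eigenvalue of $f/m^2$ is
separated from the other two. By~\ref{lem:balls}, the gap persists on a ball
of fixed radius, which is (b). From now on we may assume that
\begin{equation}\label{eq:assume}
m\to\infty,\qquad f_0\ll m^2\ \text{ almost everywhere on }\cA .
\end{equation}

We need an algebraic inequality. For orthogonal $2$-forms $\alpha$ and
$\beta$,
\begin{equation}\label{eq:algebra}
|\alpha|\,|\beta|\le C(n)\max_{|X|=1}|\iota_X\alpha\wedge\iota_X\beta| .
\end{equation}
By compactness, it is enough to consider the case where the right side
vanishes. Then $\iota_X\beta=c(X)\iota_X\alpha$ whenever
$\iota_X\alpha\ne0$, and $c(X)=c(Y)$ whenever $\alpha(X,Y)\ne0$. So $c$ is
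constant, and one of the two forms is zero.

\begin{prop}\label{prop:abelian}
{\rm(1)} At almost every point of $\cA$, the limit of $F/m$ takes values in a
line.

{\rm(2)} Let $B\subset\cA$ be a measurable set on which $|F|\gtrsim m$. Let
$\Psi$ be a sequence of fiberwise homogeneous polynomial maps, of fixed
degree, from $TM$ to a tensor bundle formed from $TM$ and $E$. Suppose that
along almost every geodesic $\gamma$ starting in $B$, the tensor
$\Psi(\gamma')$ is bounded and has bounded variation on some interval around
$0$. Then at almost every point of $B$, the limit of $\Psi$ is invariant
under the rotations of $E$ about the line in~{\rm(1)}.
\end{prop}
\begin{proof}
Countably many balls satisfying~\ref{lem:balls} and (vi) cover almost all of
$\cA$, so we work in one of them. Put $\varepsilon=m^{-1/2}$. Around a point
$x$ use the rescaled coordinates $z\mapsto x+\varepsilon z$, $|z|\le10$, and
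trivialize $E$ by parallel transport along the coordinate rays. Let
$\Omega_x(z)$ be the curvature in these coordinates. Its components are those
of $F/m$ in the original chart. The connection form is
\[
\theta_x(z)=\int_0^1t\,\Omega_x(tz)(z,\cdot)\,dt .
\]
The integrals of $|DF|/m$ and of the Christoffel symbols along the ray from
$x$ to $x+\varepsilon z$ have mean $O(\varepsilon)$ over $x$. Hence
$\Omega_x(z)-\Omega_x(0)$ tends to zero in measure as a function of $x$.
Since $F/m$ is bounded in $L^2$, it also tends to zero in $L^1$, uniformly in
$z$. For almost every $x$, therefore, $\Omega=\lim\Omega_x(0)$ is finite, and
\[
\Omega_x(z)-\Omega,\qquad\theta_x(z)-\tfrac12\Omega(z,\cdot)
\]
and the rescaled Christoffel symbols all tend to zero in $L^1(dz)$.

By Liouville's theorem, their integrals along almost every geodesic in the
rescaled ball tend to zero. Since $\exp$ does not increase volume on
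minimizing vectors, this applies to the minimizing geodesic joining almost
every pair $y,z$ with $|y|,|z|\le1$. In the limit this geodesic is straight.
Parallel transport along it is the identity on $TM$, and is
$\exp(-\frac12\Omega(y,z))$ on $E$.

Null sets of points or unit vectors of $\bM$ remain null in the rescaled ball
about almost every $x$. A set of positive measure has positive measure in the
rescaled unit ball about almost each of its points, as one sees by cutting
the chart into cubes of diameter $\varepsilon$. Finally, a function of
bounded variation has negligible variation on almost every interval of length
$O(\varepsilon)$. Thus, for $\Psi$ as in (2) and almost all $y,z\in B$, the
limit polynomials satisfy
\begin{equation}\label{eq:transport}
\Psi_z(z-y)=\exp\big(-\tfrac12\Omega(y,z)\big)\cdot\Psi_y(z-y).
\end{equation}

The derivation did not use $|F|\gtrsim m$, so it applies to $B=\cA$ and
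$\Psi(X)=F(X,\cdot)/m$. In this case $\Psi_z(X)=\Omega(X,\cdot)$.
Differentiating~\eqref{eq:transport}, we get
$\Omega(y,X)\times\Omega(X,Y)=0$ for all $y,X,Y$. Now (1) follows
from~\eqref{eq:algebra}.

For (2), write $\Omega=\alpha\otimes e$ with $\alpha\ne0$. Suppose that the
component of $\Psi$ of some weight $j\ne0$ for the rotations about $e$ is
nonzero on a set of positive measure. Replace $B$ by this set and $\Psi$ by
this component. Choose generic $z_1,\dots,z_k\in B$ such that the covectors
$\alpha(\cdot,z_a)$ are distinct. If $k$ is large, there are constants $c_a$,
not all zero, such that $\sum c_aP(z_a)=0$ for every polynomial $P$ of degree
at most $\deg\Psi$. Take $P(z)=\Psi_y(z-y)$. By~\eqref{eq:transport},
\[
\sum_ac_a\exp\big(\tfrac12\sqrt{-1}\,j\,\alpha(y,z_a)\big)\,
\Psi_{z_a}(z_a-y)=0
\]
for a set of $y$ of positive measure, and hence identically. This is
impossible, because exponentials with distinct frequencies are linearly
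independent over the polynomials.
\end{proof}

\begin{lem}\label{lem:first}
On almost every geodesic, along every tame segment with ends in $\cA$, the
limit of $(f-f(\gamma(0)))/m^2$ is a convex function times the identity.
There is a component $H$ of $G$ on which $Df\ll m^2$ and $|F|\gtrsim m$
almost everywhere.
\end{lem}
\begin{proof}
By~\eqref{eq:assume}, the limit has the form $h(t)\,\mathrm{id}$. Let
$\bar u$ be the limit of $u/m$. Since $\nu\ge0$, we have
$h''\ge-|\bar u_V|^2$ as measures for every parallel unit $V$. So the
singular part of $h''$ is nonnegative, and its density is at least
$-\min_V|\bar u_V|^2$. This minimum vanishes almost everywhere
by~\ref{prop:abelian}(1). Thus $h$ is convex.

By~\ref{lem:max}, $h$ is constant along almost every edge of $G$. So
$f'\ll m^2$ at almost every time on such an edge. By (ii) and (iii),
$Df\ll m^2$ almost everywhere on $G$. On the other hand, the choice of $m$
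gives $W\ge m^2$ on a subset of $G$ of measure at least $\eta$. Hence
$\{x\in G:|F|\gtrsim m\}$ has positive measure. This set is saturated
by~\eqref{eq:tame}.
\end{proof}

We now rescale the deviation from the abelian situation. For a unit vector
$X\in T_xM$ and a line $e\subset E_x$, put $u=F(X,\cdot)$, $f'=D_Xf$ and
\[
\zeta(X,e)=|u^\perp|^2+|(f')^{\perp\perp}|+|(f^{\perp\perp})_0|
+m^{-2}\big(|(f')^{e\perp}|^2+|f^{e\perp}|^2\big).
\]
Let $e(x)$ be a Borel choice of line in which $F(x)$ has the largest
component, and set $Z(x)=\max_X\zeta(X,e(x))$. Thus $Z(x)=0$ exactly when
$e(x)$ is null. If $w(X)\lesssim m^2$, then rotating $e$ gives
\begin{equation}\label{eq:rotate}
\zeta(X,\tilde e)\lesssim\zeta(X,e)+m^2\angle(e,\tilde e)^2 .
\end{equation}

Represent $H$ by a sequence of Borel sets $H_i$. Let $\sigma_i\ge0$ be the
least number with $|\{x\in H_i:Z(x)>\sigma_i^2\}|\le\eta$. We have shown that
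$Z\ll m^2$ almost everywhere on $H$, so $\sigma\ll m$. Put
\[
\cB=\{x\in\cA:\ |F|\gtrsim m,\ \ |Df|+|f_0|\ll m^2,\ \ Z\lesssim\sigma^2\}.
\]
Call a segment \emph{admissible} if it is tame, has ends in $\cB$, and
satisfies $|u|\gtrsim m$ at both ends. The next lemma includes the case
$\sigma=0$.

\begin{lem}\label{lem:second}
Let $\gamma\co[a,b]\to\bM$ be admissible, and let $e$ be the parallel
transport of $e(\gamma(a))$. Then $|u|\gtrsim m$ and
$\zeta(\gamma',e)\lesssim\sigma^2$ along $\gamma$. The variations of
$u^\perp$, $(f')^{e\perp}$ and $(f')^{\perp\perp}$ are $\lesssim\sigma$,
$m\sigma$ and $\sigma^2$, respectively.

On almost every geodesic, almost every point $x$ of an admissible segment
lies in $\cB$ and satisfies $\angle(e,e(x))\lesssim\sigma/m$. Almost every
point of $H$ lies in $\cB$.
\end{lem}
\begin{proof}
The lower bound on $|u|$ follows from~\eqref{eq:tame}. Let $\tau$ be the
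angle between $e$ and $e(\gamma(b))$. For a parallel unit $V\perp e$ we have
$|u_V(a)|^2+|f_V'(a)|\lesssim\sigma^2$ and
\[
|f_V'(b)|\lesssim\sigma^2+\tau m\sigma+o(1)\,\tau^2m^2 .
\]
For a suitable such $V$ we also have $\tau m\lesssim|u_V(b)|+\sigma$.
By~\eqref{eq:tame},
\[
\tau^2m^2\lesssim\sigma^2+\tau m\sigma+o(1)\,\tau^2m^2,
\]
so $\tau m\lesssim\sigma$. Now~\eqref{eq:variation} and~\eqref{eq:tame} give
$\max|u_V|^2+\int\nu_V\lesssim\sigma^2$ for all unit $V\perp e$. The form
$\nu$ is nonnegative and $\int\nu^{ee}\lesssim m^2$, so
$\int|\nu^{e\perp}|\lesssim m\sigma$. This gives the bounds on the
variations, and hence the bound on $\zeta$.

At a point $x$ of the segment, with $X=\gamma'$, we have
$F(X,\cdot)\times F(X,\cdot)\lesssim m\sigma$. If $X$ is generic in the sense
of (iii), the same holds for all unit $X$. Then~\eqref{eq:algebra} shows that
the component of $F$ orthogonal to $e(x)$ is $\lesssim\sigma$. Since
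$|u|\gtrsim m$, we get $\angle(e,e(x))\lesssim\sigma/m$.
By~\eqref{eq:rotate} and (iii), $Z(x)\lesssim\sigma^2$. Applied at the
midpoints of the chords supplied by (v), this shows that $\cB$ contains
almost all of $H$.

It remains to check that $Df\ll m^2$ at almost every point of the segment.
We have $f'\ll m^2$ at both ends and $f''\ge-Cm^2$. So the convex function
of~\ref{lem:first} has slope at least $0$ at $a$ and at most $0$ at $b$. It
is therefore constant, and (iii) applies.
\end{proof}

\begin{prop}\label{prop:exact}
$\sigma_i=0$ for almost all $i$.
\end{prop}
\begin{proof}
Suppose not. With $U=F(X,Y)$, consider
\[
\frac{U\times F(X,Y_1)}{m\sigma},\qquad
\frac{U\times f(U)}{m^3\sigma},\qquad
\frac{f\big(U\times V,\ U\times(U\times V)\big)}{m^3\sigma^2}.
\]
Regard these as polynomials in $X$ whose values are tensors in $Y$, $Y_1$,
$V$. They do not change when a multiple of the identity is added to $f$.
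Along an admissible segment, after subtracting a constant multiple of the
identity, the three blocks of $f$ have size and variation $\lesssim m^2$,
$m\sigma$, $\sigma^2$. The two components of $u$ have size and variation
$\lesssim m$, $\sigma$. So the three tensors are bounded and have bounded
variation along the segment.

By (ii)--(iv), almost every geodesic through a point of $\cB$ contains an
admissible segment around that point. Thus~\ref{prop:abelian}(2) applies on
$\cB$. The limit of the first tensor takes values in $e(x)^\perp$, so it
vanishes, and $F^\perp\ll\sigma$ by~\eqref{eq:algebra}. The limit of the
second is then a multiple of $e\times f(e)/(m\sigma)$, and vanishes for the
same reason. The limit of the third is then a traceless form on $e(x)^\perp$,
and also vanishes. Hence, with respect to $e(x)$,
\begin{equation}\label{eq:small}
F^\perp\ll\sigma,\qquad f^{e\perp}\ll m\sigma,\qquad
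(f^{\perp\perp})_0\ll\sigma^2
\end{equation}
almost everywhere on $\cB$.

Put $\lambda=\tr f^{\perp\perp}/(2\sigma^2)$. Recall that $f_0\ll m^2$ on
$\cB$. So if $e(x)$ is turned through an angle $\lesssim\sigma/m$, the last
two relations in~\eqref{eq:small} persist, and $\lambda$ changes by a
quantity tending to zero.

Consider a generic edge or chord $\gamma$ of $H$. It is admissible. Let $e$
be as in~\ref{lem:second}, let $\tilde e$ be any parallel line with
$\angle(e,\tilde e)\lesssim\sigma/m$, and let $V\perp\tilde e$ be a parallel
unit vector. By the preceding paragraph, $f_V/\sigma^2-\lambda(\gamma(0))$
converges to a Lipschitz function $h$ that does not depend on $\tilde e$ or
$V$. It agrees with the limit of $\lambda\circ\gamma-\lambda(\gamma(0))$ at
almost every time, and at the endpoints and the midpoint. Also
\[
h''\ge-|\bar u_V|^2,\qquad\text{where }\bar u_V=\lim u_V/\sigma .
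\]
Each $\bar u_V$ is a linear combination of components of the limits of
$u^\perp/\sigma$ and $u/m$. So all these functions are continuous off one
countable set. For almost every $t_0$ we may take
$\tilde e=e(\gamma(t_0))$, and then $\bar u_V(t_0)=0$ by~\eqref{eq:small}.
Therefore the density of $h''$ is nonnegative almost everywhere. Its singular
part is also nonnegative, so $h$ is convex.

By~\ref{lem:max}, $h$ is constant. The limit of $f^{e\perp}/(m\sigma)$ along
$\gamma$ is zero. The derivatives have bounded variation, so
$(f')^{\perp\perp}\ll\sigma^2$ and $(f')^{e\perp}\ll m\sigma$ at almost every
time. Since $f'\ll m^2$, these relations also hold with respect to
$e(\gamma(t))$. Together with~\eqref{eq:small}, this gives
$\zeta(\gamma',e(\gamma))\ll\sigma^2$ at almost every time. By (ii) and
(iii), $Z\ll\sigma^2$ almost everywhere on $H$. But the choice of $\sigma$
gives $Z\ge\sigma^2$ on a subset of measure at least $\eta$.
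\end{proof}

\begin{proof}[End of the proof of~\ref{thm:structure}]
Let $Q_i\subset M_i$ be the set where $F\ne0$ and $Z=0$. Let $O_i$ be the set
of points that have a neighborhood contained in $Q_i$ on which $e(x)$ is
parallel. By~\ref{prop:exact}, the points of $\cB$ lie in $Q_i$ for almost
all $i$.

Almost every geodesic through a point of $\cB$ contains, around that point,
an admissible segment without conjugate points, with $(b-a)I<1/8$, whose ends
are Lebesgue density points of $Q_i$. We claim that the interior of this
segment lies in $O_i$ for almost all $i$.

Lemma~\ref{lem:second}, with $\sigma=0$, applies to every sequence of
sufficiently close segments with ends in $Q_i$. So, for almost all $i$, every
such segment carries a parallel line $e$ with $\zeta(\gamma',e)=0$, and
$u\ne0$ along it. Since the ends are density points, every point $y$
sufficiently close to an interior point of the original segment lies on such
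segments for a set of directions of positive Lebesgue measure. A polynomial
vanishing on such a set is zero. Hence $F(y)$ has rank one
by~\eqref{eq:algebra}, the line $e$ is $e(y)$, and $Z(y)=0$. The line field
$e(y)$ is then smooth. Its derivative vanishes in a spanning set of
directions, so it is parallel. This proves the claim.

Choose a generic $p\in\cB$. For some fixed $r>0$ and almost all $i$, more
than $3/4$ of the geodesics from $p_i$ stay in $O_i$ up to time $r$.
By~\ref{prop:continue}, continuation along coordinate rays gives a parallel
null line field on a ball of fixed radius about $p_i$. This is (c).
\end{proof}

\section{Geometric applications}\label{sec:appl}

\begin{proof}[Proof of~\ref{thm:tori}]
Scale so that $\diam M=1$, and take the ball $B(p,r)$
of~\ref{thm:structure}. Let $\mathbb Z^s$ act on $M$ and $E$ through the
$g_j$. Construct an equivariant map $\mathbb R^s\to M$ by sending $0$ to $p$
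and extending over the cubical skeleta, coning off one cell of each orbit in
the chart. The image of $[-2,2]^s$ lies in $B(p,C\e)$.

We claim that there is a line field on $B(p,2C\e)$ that each $g_j$ moves
through an angle tending to zero with $\e$. In case (b), the eigenline is
invariant. In case (c), the line field and its translate are parallel and
agree at $p$, so they coincide. In case (a), the matrices
$\Phi(g_jy)^{-1}g_j\Phi(y)$ are within $O(\e)$ of constant orthogonal
matrices, which commute up to $O(\e)$. Commuting elements of $O(3)$ have a
common invariant line, so the claim follows by compactness.

Pull the orthogonal projection onto this line field back to $[-2,2]^s$, and
average its translates using a $\mathbb Z^s$-invariant partition of unity.
The result is an invariant symmetric endomorphism that is everywhere close to
a projection of rank one. Its top eigenspace is the required line subbundle
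over $T^s$.
\end{proof}

To apply~\ref{thm:tori} we must find short generators, and this is the
purpose of the dihedral factors. Let $A_k=(\mathbb Z/3^k)^7$ be the product
of the cyclic factors of $\Gamma_k^7$.

\begin{lem}\label{lem:short}
Given $v,\e>0$, the following holds for all large $k$. Let $M$ be a closed
manifold homotopy equivalent to $(S^3)^7$, with $\sec\ge0$, $\diam=1$ and
$\vol\ge v$. If $\Gamma_k^7$ acts freely and isometrically on $M$, then $A_k$
is generated by seven elements that move every point by less than $\e$.
\end{lem}
\begin{proof}
Take a sequence of counterexamples with $k\to\infty$, converging
equivariantly to $(M_\infty,K)$. By~\cite{FY}, $K$ is a compact Lie group.
The approximations $\Gamma_k^7\to K$ can be chosen to be
homomorphisms~\cite{GKR,MRW}. They are injective for large $k$. Indeed,
Perelman's homeomorphisms turn their kernels into groups acting on the
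manifold $M_\infty$ with arbitrarily small orbits, and such groups are
trivial by Newman's theorem.

Let $A,P\subset K$ be the limits of $A_k$ and of the subgroup
$(\mathbb Z/5^k)^7$. They are abelian and commute with each other.
By~\cite{MZ}, the approximating groups are conjugate into their limits by
elements close to the identity. Hence $\dim A,\dim P\ge7$, and $\pi_0(A)$ is
a $3$-group. Some element of $K$ inverts $P$ and centralizes $A$, so
$A\cap P$ has exponent at most $2$. Thus the identity components generate a
torus $T=P^0A^0$ of dimension at least $14$. Put $L=P^0A$, so that $L/T$ is a
$3$-group.

We use three facts about actions on a closed topological manifold
$X$~\cite{Bor,AP}.
\begin{itemize}
\item A torus action has finitely many isotropy groups. If $X$ has the
rational cohomology of $(S^3)^7$, a torus acting with finite isotropy groups
has dimension at most $7$.
\item If $(\mathbb Z/3)^h$ acts effectively, the components of its fixed set
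are mod~$3$ cohomology manifolds of codimension at least $2h$.
\item The total mod~$3$ Betti number of this fixed set is at most that of
$X$.
\end{itemize}
By the first fact, some orbit $Ty$ has dimension $d\le7$, since otherwise a
generic $8$-dimensional subtorus would have finite isotropy groups. Let
$(\mathbb Z/3)^h$ be the group of elements of order dividing $3$ in the
isotropy group $L_y$. Then $h\ge\dim L_y\ge14-d$. This group fixes $Ly$
pointwise, so $d\le21-2h$. It follows that $d=h=\dim L_y=7$.

Each $T$-orbit in $Ly$ is therefore a component of the fixed set, and has
total Betti number $2^7$. By the third fact, $Ly=Ty$. So $\pi_0(L_y)$ maps
onto $L/T$. Since $h=\dim L_y$, the order of $\pi_0(L_y)$ is prime to $3$,
and hence $L=T$. Now $A=(A\cap P^0)A^0$, so the $3$-group $\pi_0(A)$ has
exponent at most $2$. Thus $A$ is connected.

Consequently, for large $k$, the group $A_k$ is generated by its elements of
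displacement less than $\e$. Seven of these form a basis of $A_k/3A_k$, and
so generate $A_k$.
\end{proof}

\begin{proof}[Proof of~\ref{thm:examples}]
Let $\xi_k$ be the bundle of~\ref{prop:bundles}. Suppose that $k$ is large
and that the total space $N$ has a complete metric with $\sec\ge0$ and a
$v$-thick soul $S$. Since $S$ is homotopy equivalent to $B_k$, it has
dimension $21$ and codimension three.

By~\ref{lem:short} and~\ref{thm:tori}, there is a map $T^7\to S$, with image
$A_k$ on fundamental groups, along which the normal bundle has a line
subbundle. After passing to a cover of $T^7$ of degree at most two, the
pullback has a nowhere zero section, and the image of the fundamental group
is still $A_k$. By the soul theorem, this map is homotopic in $N$ to a map
that avoids any given compact set, in particular the zero section of $\xi_k$.
So $\xi_k$ has a nowhere zero section along the projection of the latter map
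to $B_k$. This contradicts~\ref{prop:bundles}.
\end{proof}

\appendix
\section{Vector bundles without sections over tori}

\begin{prop}\label{prop:bundles}
For all large $k$ there is a rank three bundle $\xi_k$ over $B_k$, trivial on
the universal cover, with the following property. If $\phi\co T^7\to B_k$
induces a surjection $\pi_1(T^7)\to\Gamma_k^7\to A_k$, then $\phi^*\xi_k$ has
no nowhere zero section.
\end{prop}
\begin{proof}
An element of order three in $\pi_7(BSO(3))\cong\mathbb Z/12$ extends to a
rank three bundle $\xi$ over the Moore space $X=S^7\cup_3e^8$.

We first show that if $\chi\co T^7\to X$ is essential, then $\chi^*\xi$ has
no nowhere zero section. We have $[T^7,X]=H^7(T^7;\mathbb Z/3)$. So
$\chi^*\xi$ is the pullback of a nontrivial bundle over $S^7$ under the map
collapsing the $6$-skeleton. The attaching map of the top cell of $T^7$ has
null-homotopic suspension, so the Puppe sequence shows that $\chi^*\xi$ is
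nontrivial. Suppose that $\chi^*\xi=\mathbb R\oplus\mathcal L$ for a complex
line bundle $\mathcal L$. Since $w_2$ and $p_1$ vanish,
$c_1(\mathcal L)=2c$ with $c^2=0$. By the normal form for integral skew
matrices, $c$ is a product of two classes of degree one. Then $\chi^*\xi$ is
pulled back from a spin bundle of rank three over $T^2$. Such a bundle is
trivial, a contradiction.

Let $L_k=(S^{23}/(\mathbb Z/3^k))^7$. This is a principal $T^7$-bundle over
$(\mathbb{CP}^{11})^7$. Moreover, $L_{k+a}$ is the pullback of $L_k$ under
the map $\mu_a$ that raises all homogeneous coordinates to the power $3^a$.
We claim that for large $k$ there is a map $L_k\to X$ which is essential on a
fiber.

Start with an essential map on the fiber over the $0$-cell, and suppose that
it has been extended over the $(2j-2)$-skeleton of the base. The obstruction
to extending it over a $2j$-cell lies in $\pi_{2j-1}$ of a component of the
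space of maps $T^7\to X$. This is a finite $3$-group, because all homotopy
groups of $X$ are finite $3$-groups. The map $\mu_a$ is compatible with the
standard characteristic maps, and has degree $3^{aj}$ on each $2j$-cell.
Pulling back by $\mu_a$ therefore kills these obstructions when $a$ is large.
The claim follows by induction on $j$.

The homotopy groups of $L_k$ vanish in degrees $2$ to $22$. Hence there is a
map $B_k\to L_k$ inducing the projection $\Gamma_k^7\to A_k$, and it is
null-homotopic on the universal cover of $B_k$. Let $\xi_k$ be the pullback
of $\xi$ under $B_k\to L_k\to X$. For $\phi$ as in the statement, the
composite $T^7\to L_k$ is determined up to homotopy by its effect on
fundamental groups. It is thus homotopic to a map onto a fiber of degree
prime to $3$. So the composite $T^7\to X$ is essential, and the first part of
the proof applies.
\end{proof}

\end{document}
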